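\documentclass[prl,twocolumn,reprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\GeV}{\,{\rm GeV}}
\newcommand{\TeV}{\,{\rm TeV}}

\begin{document}

\title{Spectral Index of a Light Inflaton at FASER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the classically conformal U(1)$_X$ extension of the Standard Model,
the U(1)$_X$ Higgs field can drive non-minimal quartic inflation and be
light enough for FASER. Its mass $m_\phi$ and mixing angle $\theta$ are
known to fix the tensor-to-scalar ratio $r$ once the number of e-folds
$N_*$ is chosen. We show that they also control $N_*$, and hence the
spectral index $n_s$. The product $m_\phi\theta$ fixes the inflaton
self-coupling, and the ratio $M=m_\phi/\theta$ fixes the length of a
supercooled era that ends below the QCD scale. If the Universe
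thermalizes before this era, as rate estimates indicate, then
$N_*\lesssim45-\ln(M/10\TeV)$ for any U(1)$_X$ charges and right-handed
neutrino masses. This is about eleven e-folds below the value without
supercooling. For $m_\phi\le4$ GeV and $\theta\le10^{-4}$ we find
$n_s\lesssim0.961$. At $2\sigma$, current CMB data then require
$\theta\gtrsim2.4\times10^{-4}({\rm GeV}/m_\phi)^{1/2}$ for
$0.5\lesssim m_\phi[{\rm GeV}]\lesssim5$, which is up to five times
stronger than the bound from $r$.
\end{abstract}

\maketitle

The FASER experiment looks for neutral particles that travel 480 meters
from the ATLAS interaction point before they decay. One of its
benchmarks is a singlet scalar $\phi$ that mixes with the Standard Model
(SM) Higgs boson. The proposed FASER 2 detector would probe masses
$0.1\lesssim m_\phi[{\rm GeV}]\lesssim4$ and mixing angles
$10^{-5}\lesssim\theta\lesssim10^{-3}$ \cite{FASER}.

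Bezrukov and Gorbunov pointed out that such a scalar can be the inflaton
\cite{BG}. Okada and Raut \cite{OR} realized this idea in the classically
conformal U(1)$_X$ model \cite{Oda} (see also Ref.~\cite{MR}), and showed
that $(m_\phi,\theta)$ determine $r$, the gauge coupling $g_X$ and the
$Z'$ mass. They set $N_*=50$ and computed the spectrum for a pure quartic
potential. Kawai and Okada \cite{KO} calculated $N_*$ in the $B-L$ limit,
assuming that the inflaton condensate settles directly into the broken
vacuum. A recent survey of light inflatons, in a model with an explicit
mass term, finds $N_*\simeq55$ and leaves the running of the quartic
coupling free \cite{Mondal}.

A classically conformal plasma, however, supercools, and at weak coupling
it does so until the QCD transition \cite{Witten,Iso,SS}. The resulting
thermal inflation \cite{LS} lowers $N_*$ \cite{LPV}. Cutrona, Rescigno and
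Salvio \cite{CRS} included this effect in $B-L$ Higgs inflation. They
found 5--7 thermal e-folds at benchmark points with a heavy scalar and
$g_X\simeq0.3$, where bubbles nucleate above the QCD scale.

In this letter, we treat the light inflaton, for which
$g_X\lesssim5\times10^{-3}$. We derive a closed upper bound on $N_*$ in
terms of the two quantities that FASER would measure. The gauge coupling
and the heavy spectrum drop out of it, and it is nearly saturated. The
relation of Ref.~\cite{OR} is thereby extended to a prediction for both
$n_s$ and $r$, which existing data already test.

{\bf Classically conformal U(1)$_X$ model}:
The U(1)$_X$ charge of a SM field is $x_HY+(B-L)$. The model adds three
right-handed neutrinos and a scalar $\Phi$ of charge 2, with
\be
V=\lambda_H(H^\dagger H)^2+\lambda_\Phi(\Phi^\dagger\Phi)^2
-\lambda_{\rm mix}(H^\dagger H)(\Phi^\dagger\Phi).
\ee
Let $\phi=\sqrt2|\Phi|$ and $h=\sqrt2|H|$. Minimizing over $h$ gives the
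valley $h^2=\lambda_{\rm mix}\phi^2/(2\lambda_H)$. Along it, the one-loop
potential with its minimum at $\phi=v_X$ is \cite{CW}
\be
V=\frac{\beta}{4}\,\ell\,\phi^4+\Delta V,\quad
\ell=\ln\frac{\phi}{v_X}-\frac14,\quad
\Delta V=\frac{\beta v_X^4}{16}.
\label{V}
\ee
For $m_\phi\ll m_h$ and $\theta\ll1$ we have $\theta=v_h/v_X$,
$m_\phi^2=\beta v_X^2$ and $m_h^2=\lambda_{\rm mix}v_X^2$, where
$v_h=246$ GeV and $m_h=125$ GeV. Therefore
\be
\beta=\left(\frac{m_\phi\theta}{v_h}\right)^2,\qquad
\Delta V=\frac{M^2v_h^2}{16},\qquad M\equiv\frac{m_\phi}{\theta}.
\label{two}
\ee
The whole potential is thus measured at low energy.

We also need the thermal mass squared, $cT^2$, of $\phi$ at the origin.
For bosons $b$ and fermions $f$ with $n_i$ states of mass $y_i\phi$, the
standard one-loop expressions are
\begin{align}
8\pi^2\beta&=\sum_bn_by_b^4-\sum_fn_fy_f^4,\nonumber\\
12c&=\sum_bn_by_b^2+\frac12\sum_fn_fy_f^2 .
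\end{align}
The $Z'$ has $n=3$ and $y=2g_X$. Whenever all $n_b\ge3$,
\be
(12c)^2\ge\sum_bn_b^2y_b^4\ge3\sum_bn_by_b^4\ge24\pi^2\beta,
\ee
so that
\be
c\ \ge\ \frac{\pi}{\sqrt6}\,\frac{m_\phi\theta}{v_h}.
\label{cbound}
\ee
Equality holds for light right-handed neutrinos. In that case $c=g_X^2$
and $m_{Z'}=3.55\TeV\,(M/10\TeV)^{1/2}$.

We restrict ourselves to $M\ge1$ TeV. The SM loops then change $\beta$ by
a fraction $(46\GeV/M)^2$, and the portal changes $c$ by a fraction
$8\GeV/M$. Both are below one percent. The running of $\beta$ itself is
at most at the percent level for $|x_H|\le10$, barring a fine
cancellation between bosons and fermions.

As in Ref.~\cite{OR}, we assume that the Higgs direction does not disturb
inflation. Along the valley this requires $\lambda_H$ to stay positive,
and the relative correction to the quartic coupling, of order
$(10\GeV/M)^2/\lambda_H$, to be small.

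{\bf Non-minimal inflation with running coupling}:
We add the coupling $\xi\Phi^\dagger\Phi\,{\cal R}$ in metric gravity and
set $M_P=2.435\times10^{18}$ GeV to unity. With $x=\xi\phi^2$ and
$\kappa=1+6\xi$, the Einstein frame potential and the canonical field
$\sigma$ obey
\be
V_E=\frac{\beta\ell\phi^4}{4(1+x)^2},\quad
K\equiv\left(\frac{d\sigma}{d\ln\phi}\right)^2
=\frac{\phi^2(1+\kappa x)}{(1+x)^2}.
\ee
A logarithmic slope is known to raise $n_s$ \cite{Gialamas}. Here the
slope is not free, because Eq.~(\ref{V}) gives
\be
\ell=27.37+\ln(\theta/10^{-4})+\ln\phi .
\label{ell}
\ee
This corresponds to the renormalization scale $\mu\propto\phi$
(prescription II), used in Ref.~\cite{OR}. We also consider
$\mu\propto\phi/\sqrt{1+x}$ (prescription I), used in Ref.~\cite{KO}. The
two choices represent different ultraviolet completions \cite{Hamada}.

In prescription II, with a prime denoting $d/d\ln\phi$,
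\begin{gather}
D\equiv\frac{V_E'}{V_E}=\frac{4(1+u)}{1+x},\qquad
u\equiv\frac{1+x}{4\ell},\nonumber\\
D'=-\frac{8x+16u^2}{(1+x)^2},\qquad
\frac{K'}{K}=\frac4{1+x}-\frac2{1+\kappa x}.
\end{gather}
At first order in slow roll, $\epsilon=D^2/(2K)$,
$A_s=V_E/(24\pi^2\epsilon)$ and $dN=(K/D)\,d\ln\phi$. Differentiating
$\ln A_s$ gives $1-n_s=(D^2-2D'+DK'/K)/K$. Hence
\begin{align}
r&=\frac{128\,\xi(1+u)^2}{x(1+\kappa x)},\label{r}\\
1-n_s&=\frac{8\xi}{x(1+\kappa x)}\bigg[2x+2(1+u)^2+4u^2\nonumber\\
&\qquad\quad+(1+u)\frac{1+(2\kappa-1)x}{1+\kappa x}\bigg].\label{ns}
\end{align}
These are evaluated at $x=x_*$, where the pivot scale
$k_*=0.05\,{\rm Mpc}^{-1}$ exits the horizon. Using
$V_*=3\pi^2A_sr/2$, $A_s=2.1\times10^{-9}$ and Eq.~(\ref{two}), we obtain
\be
m_\phi\theta=0.0868\GeV\times\xi\left(1+\frac1{x_*}\right)
\sqrt{\frac r{\ell_*}} .
\label{prod}
\ee

Inflation ends at $x_e(1+\kappa x_e)=8\xi(1+u_e)^2$. The number of e-folds
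is the integral of $(1+\kappa x)/[8\xi(1+x)(1+u)]$ over $x$. Setting
$\ell=\ell_*$ inside $u$, which costs about $0.1$ e-fold, gives
\be
N_*=\frac{\kappa\ell_*}{2\xi}\ln\frac{1+u_*}{1+u_e}
-\frac34\ln\frac{(1+x_*)(1+u_e)}{(1+x_e)(1+u_*)} .
\label{Nsr}
\ee

In prescription I, $\phi$ is replaced by $\phi/\sqrt{1+x}$ in
Eq.~(\ref{ell}), and $D=(4+1/\ell)/(1+x)$. The slope is then a
correction of less than one percent. We may use
Eqs.~(\ref{r})--(\ref{Nsr}) in the limit $u\to0$, where the first term of
Eq.~(\ref{Nsr}) becomes $\kappa(x_*-x_e)/(8\xi)$.

At fixed $\xi$ and $\ell$, the ratios $u/x$, $(1+u)/x$, $u/(1+\kappa x)$,
$(1+u)/(1+\kappa x)$ and $[1+(2\kappa-1)x]/(1+\kappa x)^2$ do not increase
with $x$. Each term of Eqs.~(\ref{r}) and (\ref{ns}) therefore decreases
with $x_*$. An upper bound on $N_*$ is thus an upper bound on $n_s$ and a
lower bound on $r$.

{\bf Reheating and supercooling}:
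We assume that the inflaton energy is converted into a thermal plasma
while the energy density $\rho$ is still well above $\Delta V$. The two
estimates below support this assumption, but they do not replace a
nonequilibrium calculation.

First, the oscillating field produces $Z'$ bosons by broad parametric
resonance, with
\be
q=\frac{4g_X^2}{\beta\ell}\simeq4\times10^5\,
\frac{10^{-4}\GeV}{m_\phi\theta}.
\ee
In Abelian Higgs lattice simulations at smaller $q$, the condensate is
destroyed after a number of oscillations that grows roughly as $q^{0.4}$
\cite{lattice}. It would have to survive about
$M_P/v_X\simeq10^{12}(\theta/10^{-4})$ oscillations to redshift into the
broken vacuum.

Second, the produced quanta have energies $\omega\lesssim\rho^{1/4}$, and
the $Z'$ has an effective mass squared $m^2\sim g_X^2\rho/\omega^2$. It
decays into SM fermions at the rate
$g_X^2m^2/\omega\gtrsim g_X^4\rho^{1/4}$. The $\Phi$ quanta exchange energy
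with these fermions at a rate of order $g_X^4T$. Since
$g_X^4\ge\pi^2\beta/6$, the ratio to the Hubble rate at $\rho=\Delta V$ is
\be
\frac{g_X^4\rho^{1/4}}{H}\ge1.5\times10^3
\left(\frac{m_\phi\theta}{10^{-4}\GeV}\right)^{5/2}
\frac{\rm GeV}{m_\phi}.
\ee
For $m_\phi\le4$ GeV, this exceeds 350 at $m_\phi\theta=10^{-4}$ GeV. It
still exceeds 50 at $5\times10^{-5}$ GeV, below which $r$ is too large
even without supercooling. Our result is also insensitive to the
efficiency. If the plasma held only a fraction $f$ of the energy, the
bound on $N_*$ would rise by about $\frac14\ln(1/f)$.

The thermal mass holds $\phi$ at the origin, and the vacuum energy comes
to dominate at the temperature
\be
T_i=\left(\frac{30\Delta V}{\pi^2g_i}\right)^{1/4}
=316\GeV\left(\frac M{10\TeV}\right)^{1/2},
\label{Ti}
\ee
where $g_i=116$ counts all relativistic species.

Tunneling cannot end this era. The bounce action is
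$S_3/T\simeq19\sqrt c/[\beta\ln(m_{Z'}/T)]$ \cite{Witten}. By
Eq.~(\ref{cbound}) it is at least of order $\beta^{-3/4}\gtrsim10^7$ for
$m_\phi\theta\le4\times10^{-3}$ GeV, while nucleation needs
$S_3/T\lesssim200$. This agrees with Ref.~\cite{Iso}, where supercooling
reaches the QCD transition for $g_X\lesssim0.2$.

At that transition, the top quark condensate induces a Higgs expectation
value $v_Q$. We take the customary value $v_Q=0.1$ GeV \cite{Iso,SS} and
display the dependence on it. The mass squared of $\phi$ becomes
$cT^2-\lambda_{\rm mix}v_Q^2/2$, and the field starts to roll when this
vanishes \cite{Iso,SS}. Equation~(\ref{cbound}) gives
\be
T_{\rm roll}^2=\frac{m_h^2\theta^2v_Q^2}{2c\,v_h^2}
\le\frac{\sqrt6}{2\pi}\,\frac{m_h^2v_Q^2}{v_hM},
\label{Troll}
\ee
or $T_{\rm roll}\le5.0$ MeV for $M=10$ TeV.

Let $a_i$ and $a_f$ be the scale factors at the start and the end of
vacuum domination, and let $N_{\rm sc}=\ln(a_f/a_i)$. The product $aT$
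cannot decrease, whether the $Z'$ gas stays coupled to the SM plasma or
streams freely. Hence $e^{N_{\rm sc}}\ge T_i/T_{\rm roll}$, and
Eqs.~(\ref{Ti}) and (\ref{Troll}) give
\begin{align}
N_{\rm sc}&\ge\ln\left[\left(\frac5{4g_i}\right)^{1/4}
\frac{v_h}{m_hv_Q}\,\frac{m_\phi}\theta\right]\nonumber\\
&=11.06+\ln\frac M{10\TeV}-\ln\frac{v_Q}{0.1\GeV}.
\label{Nsc}
\end{align}
The gauge coupling, $x_H$ and the neutrino masses have disappeared. In
fact, Eq.~(\ref{Nsc}) holds for any weakly coupled conformal sector that
thermalizes and supercools to the QCD scale. If the loops include real
scalars, $n_b\ge3$ is replaced by $n_b\ge1$, and the bound is lowered by
only $\frac14\ln3$.

{\bf Number of e-folds}:
We evaluate $N_*=\ln(a_eH_*/k_*)$ by the usual matching \cite{LL}, in four
stages.

(i) Between the end of inflation and $a_i$, both the quartic oscillations
and the plasma redshift as radiation, so
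$a_e/a_i=(\Delta V/\rho_e)^{1/4}$. At $\epsilon=1$ we use
$\rho_e=4V_e/3$.

(ii) During supercooling, $a_i/a_f=e^{-N_{\rm sc}}$.

(iii) The energy $\Delta V$ is then released into massive particles and
radiation, for which we take a mean equation of state $w\le1/3$. Thus
$a_f/a_R\le(\rho_R/\Delta V)^{1/4}$, where $\rho_R=\pi^2g_RT_R^4/30$ is
the density at the final reheating.

(iv) Entropy conservation gives $a_R/a_0=(3.91/g_R)^{1/3}T_0/T_R$.

The temperature $T_R$ cancels in the product. With $H_*^2=V_*/3$,
$g_R=106.75$ and $\ln(a_0T_0/k_*)=61.86$, we find
\be
N_*\le61.10+\frac14\ln\frac{V_*^2}{\rho_e}-N_{\rm sc}.
\ee
Inserting $V_*=3\pi^2A_sr/2$ and Eq.~(\ref{Nsc}), we arrive at our main
result:
\begin{align}
N_*\le{}&44.57+\frac14\ln\frac r{0.01}
+\frac14\ln\frac{3V_*}{4V_e}\nonumber\\
&-\ln\frac{m_\phi/\theta}{10\TeV}+\ln\frac{v_Q}{0.1\GeV}.
\label{main}
\end{align}

Stage (i) is accurate to about half an e-fold. Part of this error comes
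from the order-one matching at the end of inflation. The rest comes from
the logarithm in Eq.~(\ref{V}). The virial theorem gives
$|1-3w|\le1/(3\ell)$, which changes $N_*$ by at most
$\frac1{12}\ln\ell_e\simeq0.3$.

The bound is nearly saturated. Heating of the $Z'$ gas by annihilating
species lowers $N_*$ by at most about $0.6$. Slow inflaton decay with
width $\Gamma_\phi$ lowers it by at most
$\frac16\ln(H_f/\Gamma_\phi)$, where $H_f^2=\Delta V/3$. Well above the
muon threshold $\Gamma_\phi/H_f\gtrsim5\times10^8\,\theta^3$, so this is
at most $1.3$ for $\theta\ge10^{-4}$.

There is also a weaker bound that does not involve $v_Q$. It uses only
that supercooling reaches the QCD transition, for which we allow a
temperature as high as $0.16$ GeV. In Eq.~(\ref{main}), $44.57$ then
becomes $48.0$, and the second line becomes
$-\frac12\ln(M/10\TeV)$.

\begin{table}[t]
\begin{tabular}{|c|ccc|cc|cc|}
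\hline
$\xi$&$x_*$&$\ell_*$&$N_*$&$10^4m_\phi\theta$&$m_\phi$&$\bar n_s$&$r$\\
\hline
\multicolumn{8}{|c|}{Prescription II}\\
\hline
0.03&10.31&30.3&45.7&0.95&0.98&0.9570&0.0338\\
0.1 &26.84&30.5&45.2&2.08&1.44&0.9603&0.0164\\
0.2 &40.84&30.7&45.0&3.58&1.89&0.9621&0.0124\\
0.5 &59.29&30.8&44.9&7.97&2.82&0.9641&0.0101\\
1   &69.71&30.9&44.8&15.3&3.91&0.9651&0.0093\\
3   &78.95&30.9&44.8&44.4&6.67&0.9659&0.0088\\
\hline
\multicolumn{8}{|c|}{Prescription I}\\
\hline
0.03&9.82 &29.0&45.6&0.94&0.97&0.9558&0.0311\\
0.1 &24.09&28.8&45.1&1.95&1.40&0.9567&0.0134\\
0.2 &35.02&28.7&44.9&3.22&1.79&0.9569&0.0094\\
0.5 &48.11&28.7&44.8&6.86&2.62&0.9570&0.0069\\
1   &54.95&28.6&44.7&12.8&3.58&0.9571&0.0060\\
3   &60.73&28.6&44.7&36.6&6.05&0.9571&0.0055\\
\hline
\end{tabular}
\caption{Solutions of Eqs.~(\ref{ell})--(\ref{Nsr}) that saturate
Eq.~(\ref{main}) for $M=10$ TeV and $v_Q=0.1$ GeV. Masses are in GeV. Each
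row can be checked by substituting $\xi$, $x_*$ and $\ell_*$ into these
equations.}
\label{tab}
\end{table}

{\bf Implications for the inflaton search at FASER}:
For given $(m_\phi,\theta)$, Eqs.~(\ref{prod}), (\ref{Nsr}) and
(\ref{main}) determine $\xi$ and the largest $x_*$. Table~\ref{tab} lists
the solutions for $M=10$ TeV, where we call the spectral index
$\bar n_s$. As an example, $\xi=0.1$ in prescription II has $x_e=0.468$,
$u_*=0.228$ and $V_*/V_e=9.8$. Equations~(\ref{Nsr}) and (\ref{main}) then
both give $N_*=45.2$, and $n_s=0.960$. Without supercooling, the same
$\xi$ would give $N_*\simeq56$ and $n_s=0.969$.

If $N_*$ lies below its bound at fixed $m_\phi\theta$, Eq.~(\ref{prod})
requires a smaller $\xi$. According to the table, this lowers $n_s$ and
raises $r$ further. At the tabulated points, Eqs.~(\ref{ns}) and
(\ref{Nsr}) give $\partial n_s/\partial N_*\simeq9\times10^{-4}$. For
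other values of $M$ we therefore have
\be
n_s\lesssim\bar n_s(m_\phi\theta)
-0.0009\,\ln\left(\frac M{10\TeV}\,\frac{0.1\GeV}{v_Q}\right).
\label{nsb}
\ee

We estimate the theoretical error of Eq.~(\ref{nsb}) as $0.0015$. It
combines a factor of three in $v_Q$ ($0.001$), second-order slow-roll
terms ($0.001$) and stage (i) ($0.0005$). Discarding $v_Q$ altogether
raises the bound by $0.003$ at $M=10$ TeV. The numbers below use the
central values and the experimental errors only.

Planck, ACT, SPT and BICEP/Keck together give $n_s=0.9682\pm0.0032$ and
$r<0.034$. Adding DESI gives $n_s=0.9728\pm0.0029$, although the CMB and
DESI data themselves differ at $2.8\sigma$ \cite{Balkenhol}. The limit on
$r$ requires $m_\phi\theta\gtrsim10^{-4}$ GeV. The spectral index is more
restrictive.

In prescription I, all points with $M\ge1$ TeV and $\xi\le3$ have
$n_s\lesssim0.959$. This is $2.8\sigma$ below the CMB value and
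$4.7\sigma$ below the value with DESI.

In prescription II, the bound increases with $\theta$ at fixed $m_\phi$.
For $m_\phi\le4$ GeV and $M\ge1$ TeV, Eq.~(\ref{nsb}) gives
\be
n_s\lesssim
\begin{cases}
0.961,&\theta\le10^{-4},\\
0.967,&\theta\le10^{-3}.
\end{cases}
\ee
No part of this window lies appreciably inside the $2\sigma$ interval
obtained with DESI.

The main FASER 2 target of Ref.~\cite{OR} is $\xi\lesssim0.12$ at
$N_*=50$. By Eq.~(\ref{prod}), this is
$m_\phi\theta\lesssim2\times10^{-4}$ GeV. In that region prescription II
gives
\be
n_s\lesssim0.960-0.0018\,\ln\frac{m_\phi}{1.4\GeV}.
\ee
At $m_\phi=1.4$ GeV, this is $2.5\sigma$ below the CMB value and
$4.4\sigma$ below the value with DESI. The tensor ratio at the same point
is $r\gtrsim0.017$, compared with $0.010$ in Ref.~\cite{OR}.

We next require $n_s\ge0.9618$, the $2\sigma$ limit from the CMB alone.
For $\xi=0.1$, $0.2$ and $0.3$, prescription II reaches this value at
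$(m_\phi[{\rm GeV}],10^4\theta)\simeq(0.57,3.5)$, $(2.3,1.6)$ and
$(4.9,1.1)$, respectively. For $0.5\lesssim m_\phi[{\rm GeV}]\lesssim5$,
the allowed region is therefore well described by
\be
\theta\gtrsim2.4\times10^{-4}\left(\frac{\rm GeV}{m_\phi}\right)^{1/2}.
\label{thb}
\ee
The coefficient moves by about 25\% for a shift of $0.001$ in $n_s$. At
$m_\phi=4$ GeV, this bound is about five times stronger than the one
from $r$.

Equation~(\ref{thb}) also limits the decay length. Well above the muon
threshold,
$\Gamma_\phi=\theta^2m_\mu^2m_\phi/(8\pi v_h^2B_{\mu\mu})$, where
$B_{\mu\mu}$ is the dimuon branching ratio. An inflaton of energy $E$
then travels a mean distance
\be
d=\frac{8\pi v_h^2B_{\mu\mu}E}{m_\mu^2(m_\phi\theta)^2}
\lesssim470\,{\rm m}\times B_{\mu\mu}\,\frac E{\rm TeV}\,
\frac{\rm GeV}{m_\phi}.
\ee
In this mass range $B_{\mu\mu}$ is of order $0.1$ or smaller
\cite{Winkler}. An inflaton that fits the CMB thus typically decays well
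before it reaches FASER, and shorter baselines are better suited to
finding it. We have not computed event rates.

In conclusion, we have related the number of e-folds of classically
conformal U(1)$_X$ inflation to the mass and mixing angle of a light
inflaton. The product $m_\phi\theta$ sets the self-coupling, and the ratio
$m_\phi/\theta$ sets the amount of supercooling, so that a discovery would
predict both $r$ and $n_s$. The result assumes early thermalization and a
stable Higgs direction, and it depends logarithmically on the QCD input.
Present data disfavor the long-lived part of the parameter space without
excluding it. A scalar found at FASER 2 with $\theta\lesssim10^{-4}$ could
be this inflaton only if $n_s\lesssim0.961$.

\end{document}
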